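\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\tu}{\widetilde{u}}

\title{\bf Balanced Almost Envy-Freeness for\\ a Prime Number of Variable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of splitting a set of agents into $k$ groups and dividing indivisible goods among these groups. For $k=2$, Kyropoulou, Suksompong, and Voudouris proved that envy-freeness up to one good (EF1) can be achieved with group sizes differing by at most one and bundle sizes differing by at most one. We prove the same statement for every prime $k$ and for $k=4$, with any number of agents, any number of goods, and arbitrary monotonic valuations. Earlier results for more than two groups either leave the bundle sizes uncontrolled or require each group to be a single agent. Under the same two balance requirements, we also obtain envy-freeness up to two goods for every prime power $k$, and an optimal relaxation of proportionality for every $k$ when valuations are additive.
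\end{abstract}

\section{Introduction}

Resources are often handed to groups whose membership is decided at the same time as the allocation. A school that runs several laboratory sections, for instance, chooses both which students attend each section and which equipment goes to each room. Everyone in a section uses the same equipment, although the students may disagree about its worth. The school would like no student to wish strongly that she were in another section. It would also like the sections to have about the same number of students and the rooms to hold about the same number of items.

\citet{KSV} formalized this setting as fair division with \emph{variable groups}. Their fairness criterion is \emph{envy-freeness up to one good (EF1)}: any envy that an agent has toward another group must disappear once some good is taken out of that group's bundle. A partition of the agents, or of the goods, is \emph{balanced} if its parts differ in size by at most one. For two groups and arbitrary monotonic valuations, Kyropoulou et al.\ proved two existence theorems. First, EF1 can be achieved for any prescribed group sizes. Second, EF1 can be achieved with both the agents and the goods partitioned in a balanced way \citep[Theorem~5.2]{KSV}. We call such an outcome \emph{doubly balanced}.

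The first theorem was extended to any number of groups by \citet{GIMS}, with no guarantee on the bundle sizes. To our knowledge, the second has been extended only in the special case where every group is a single agent. In that case, \citet{Dupre} obtained balanced EF1 allocations for three agents, and \citet{CRDS} did so for any prime-power number of agents. The proof of Cookson et al.\ finds a fair lottery and then rounds each random bundle in a way that suits its owner. This step is not available when a bundle has many owners who disagree about how it should be rounded.

\subsection{Our Results}

Our main result is that a doubly balanced EF1 outcome exists whenever the number of groups $k$ is prime (Theorem~\ref{thm:prime}) or equal to four (Theorem~\ref{thm:four}). It holds for arbitrary monotonic valuations and places no condition on the numbers of agents and goods. In particular, it covers every $k\leq 5$.

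In Section~\ref{sec:fractional}, we describe a space of fractional allocations in which each bundle has at most two fractional goods. Every point of this space has a single balanced rounding that is accurate for \emph{all} monotonic valuations at once, so the number of agents who share a bundle does not matter.

In Section~\ref{sec:prime}, we show that this space satisfies a Borsuk--Ulam theorem when $k$ is prime. The usual route to such a theorem is to prove that the space is highly connected. We instead insert the goods one at a time and average, modulo $k$, over the bundles that could receive the new good. We also show that with balanced bundles the group sizes cannot be prescribed freely: in some instances they have to be nearly equal.

Section~\ref{sec:composite} treats composite $k$. Besides settling $k=4$, we obtain doubly balanced outcomes that are envy-free up to two goods for every prime power. For additive valuations and \emph{every} $k$, we show that the optimal proportionality guarantee of \citet[Theorem~5.6]{KSV} can be met by a doubly balanced outcome. We do not resolve the EF1 question for composite $k\geq 6$. For $k=6$ it is open even when the groups are singletons \citep{CRDS}.

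\subsection{Further Related Work}

EF1 goes back to \citet{LMMS} and \citet{Budish}. When the groups are fixed in advance, it can be guaranteed only if they are small. \citet{KSV} determined the admissible sizes of two groups with binary valuations, and \citet{AJ} proved that two groups with at most five agents in total always admit a balanced EF1 allocation. For individual agents, \citet{DI} obtained envy-freeness up to two goods with bundle sizes differing by at most two when the number of agents is a prime power. \citet{CRDS} also cover non-monotonic valuations, as well as any number of agents with identical valuations.\footnote{We compare with the results stated in that paper. It links to a separate addendum, which we have not examined.}

Several of our tools are borrowed. Equalizing the total demand for the bundles and then rounding the resulting fractional assignment is an idea of \citet{Gale}, which has been combined with equivariant topology by \citet{AK} and \citet{CRDS}, among others. Lemma~\ref{lem:chess} is a connectivity bound of a familiar kind for multiple chessboard complexes \citep{Ziegler,JVZ}. Section~\ref{sec:powers} uses the constraint method of \citet{BFZ}. Finally, primality enters our proof through the invertibility of $(k-1)!$ modulo $k$, as it does in the optimal colored Tverberg theorem of \citet{BMZ}.

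\section{Preliminaries}

There is a set $G=\{g_1,\dots,g_m\}$ of goods, and there are $n$ agents to be divided into $k\geq 2$ groups. We write $[k]=\{1,\dots,k\}$. Agent $i$ has a valuation $u_i:2^G\to\mathbb{R}_{\geq 0}$ with $u_i(\emptyset)=0$ that is \emph{monotonic}, meaning that $u_i(B)\leq u_i(B')$ whenever $B\subseteq B'$. A valuation is \emph{additive} if the value of a bundle is the sum of the values of its goods, and \emph{binary} if in addition each good has value $0$ or $1$. For a valuation $u$, let
\[
u^-(B):=\min_{g\in B}u(B\setminus\{g\})\quad\text{for } B\neq\emptyset,\qquad u^-(\emptyset):=0.
\]

An \emph{outcome} consists of a partition of the agents into groups $1,\dots,k$ and a partition $(B_1,\dots,B_k)$ of $G$, called an \emph{allocation}. Parts may be empty. Every member of group $j$ enjoys the whole bundle $B_j$.

\begin{definition}
An outcome is
\begin{itemize}
\item \emph{doubly balanced} if every group has $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ agents and every bundle has $\lfloor m/k\rfloor$ or $\lceil m/k\rceil$ goods;
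\item \emph{envy-free up to $c$ goods (EF$c$)} if for all $j,l\in[k]$ and every agent $i$ in group $j$, there is a set $R\subseteq B_l$ with $|R|\leq c$ and $u_i(B_j)\geq u_i(B_l\setminus R)$.
\end{itemize}
\end{definition}

For $c=1$, the second condition reads $u_i(B_j)\geq u_i^-(B_l)$.

We next recall the topology that we need. Suppose that $k=p^a$ for a prime $p$. Identify $[k]$ with $\Gamma=(\mathbb{Z}/p)^a$, which acts on itself by translation. Then $\Gamma$ acts on
\[
W:=\{y\in\mathbb{R}^k: y_1+\dots+y_k=0\}
\]
by permuting coordinates. All chains, homology, and cohomology have coefficients in $\F_p$.

Let $X$ be a finite $\Gamma$-CW complex and let $\Ch(X)$ be its cellular chain complex. The Borel cohomology $H^*_\Gamma(X)$ is the cohomology of $\mathrm{Hom}_\Gamma(E\otimes\Ch(X),\F_p)$, where $E$ is a free resolution of $\F_p$ over $\F_p[\Gamma]$. The augmentation $\Ch_0(X)\to\F_p$, which sends each vertex to $1$, induces a ring homomorphism $H^*(\Gamma)\to H^*_\Gamma(X)$. We say that a class in $H^*(\Gamma)$ \emph{survives on $X$} if its image is nonzero. Let $\omega\in H^{k-1}(\Gamma)$ be the mod~$p$ Euler class of $W$. The following facts are standard; see \citet{FH} and \citet{Volovikov}.

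\begin{itemize}
\item[(T1)] If there is an equivariant, augmentation-preserving chain map $\Ch(X)\to\Ch(Y)$, then every class that survives on $X$ survives on $Y$.
\item[(T2)] If $X$ is an invariant subcomplex of $Y$ and $H_i(Y,X)=0$ for all $i\leq r$, then every class of degree at most $r$ that survives on $Y$ survives on $X$.
\item[(T3)] Every power $\omega^r$ is nonzero. If $\omega^r$ survives on $X$, then every continuous equivariant map $X\to W^r$ has a zero.
\end{itemize}

Indeed, (T1) is the functoriality of the construction above. In (T2), the hypothesis gives $H^i_\Gamma(Y,X)=0$ for $i\leq r$, so restriction to $X$ is injective in these degrees. For (T3), $W$ has no trivial summand, so $\omega$ is a product of nonzero linear forms in the polynomial part of $H^*(\Gamma)$. A map without zeros would give a nowhere-zero section of a vector bundle whose Euler class is the image of $\omega^r$. It will be important that the chain map in (T1) need not come from a continuous map.

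\section{Fractional Allocations}
\label{sec:fractional}

In this section, we reduce the existence of a doubly balanced EF1 outcome to a statement that involves neither agents nor valuations. We assume that $k$ is a prime power and write
\[
m=kq+s,\qquad 0\leq s\leq k-1.
\]

Let $\Omega_m$ be the set of tuples $x=(x_1,\dots,x_k)$ of vectors in $[0,1]^{\{g_1,\dots,g_m\}}$ with pairwise disjoint supports. Thus each good is given, wholly or partly, to at most one of the $k$ \emph{positions}. The possible states of one good form a star with center $o$, leaves $v_1,\dots,v_k$, and edges $e_1,\dots,e_k$, oriented so that $\partial e_j=v_j-o$. The space $\Omega_m$ is the product of $m$ such stars, so it is a contractible cubical complex. The group $\Gamma$ acts on it by permuting positions.

A cell of $\Omega_m$ is described by $2k$ pairwise disjoint sets $C_1,F_1,\dots,C_k,F_k$. On this cell, $x_j$ equals $1$ on the \emph{core} $C_j$, is arbitrary on $F_j$, and equals $0$ elsewhere. The cell has dimension $\sum_j|F_j|$. Its facets are obtained by taking a good from some $F_j$ and either discarding it or moving it to $C_j$.

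\begin{definition}
\label{def:X}
Position $j$ of a cell is \emph{short} if $|C_j|=q-1$, and \emph{long} if $|C_j\cup F_j|=q+2$. The complex $X_m$ consists of the cells of $\Omega_m$ such that
\begin{itemize}
\item[(X1)] $|C_j|\geq q-1$, $|C_j\cup F_j|\leq q+2$, and $|F_j|\leq 2$ for every $j$;
\item[(X2)] at most $s$ positions are long;
\item[(X3)] at most $k-s-1$ positions are short.
\end{itemize}
\end{definition}

Passing to a face can only enlarge $C_j$ and shrink $C_j\cup F_j$, so $X_m$ is an invariant subcomplex. Since $|F_j|\leq 2$, no position is both short and long.

To evaluate a fractional bundle $y$, we average over its \emph{level sets} $\{g:y(g)\geq\theta\}$ for $0<\theta\leq 1$. For a valuation $u$, define
\[
\widehat{u}(L):=\begin{cases}u(L)&\text{if }|L|\leq q,\\ u^-(L)&\text{if }|L|\geq q+1,\end{cases}
\qquad\quad
\tu(y):=\int_0^1\widehat{u}\bigl(\{g:y(g)\geq\theta\}\bigr)\,d\theta .
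\]
The function $\tu$ is continuous, because the level sets of $y$ and $y'$ differ only for a set of thresholds of measure at most $\|y-y'\|_1$.

The next lemma provides a rounding that does not depend on the valuation. It leaves room for one additional good $g_{m+1}$, which we will use for four groups.

\begin{lemma}
\label{lem:round}
Let $x\in X_m$ and $m'\in\{m,m+1\}$. There is a balanced allocation $(B_1,\dots,B_k)$ of $\{g_1,\dots,g_{m'}\}$ such that, for every monotonic valuation $u$ and every $j\in[k]$,
\[
u^-(B_j)\leq\tu(x_j)\leq u(B_j).
\]
\end{lemma}

\begin{proof}
Fix a cell of $X_m$ that contains $x$. It has at most $s$ long positions and at least $s+1$ positions that are not short. Since $m'-kq\in\{s,s+1\}$, there is a set $J$ of $m'-kq$ positions that contains every long position and no short one. Let $b_j=q+1$ for $j\in J$ and $b_j=q$ otherwise, so that $\sum_jb_j=m'$.

List the goods of $C_j\cup F_j$ in non-increasing order of $x_j$. Place the first $b_j$ of them in $B_j$, or all of them if there are fewer than $b_j$. Then distribute the remaining goods arbitrarily so that $|B_j|=b_j$ for all $j$.

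Let $L$ be a level set of $x_j$. It is a prefix of the list, so one of $L$ and $B_j$ contains the other. If $j\in J$, then $j$ is not short and $q\leq|L|\leq q+2$. If $j\notin J$, then $j$ is not long and $q-1\leq|L|\leq q+1$. Hence one of the following cases occurs.
\begin{itemize}
\item Case 1: $|L|\leq q$, and $L$ is obtained from $B_j$ by removing at most one good. Then $\widehat{u}(L)=u(L)$ lies between $u^-(B_j)$ and $u(B_j)$.
\item Case 2: $|L|\geq q+1$ and $L=B_j$. Then $\widehat{u}(L)=u^-(B_j)\leq u(B_j)$.
\item Case 3: $|L|\geq q+1$, and $B_j$ is obtained from $L$ by removing one good. Then $\widehat{u}(L)=u^-(L)\leq u(B_j)$. Moreover, $u(L\setminus\{g\})\geq u(B_j\setminus\{g\})\geq u^-(B_j)$ for every $g\in L$, so $\widehat{u}(L)\geq u^-(B_j)$.
\end{itemize}
Integrating over the level sets gives the result.
\end{proof}

We now turn to the agents. Fix $\varepsilon>0$ such that any two distinct values of the same valuation $u_i$ differ by at least $\varepsilon$. For $x\in\Omega_m$, let
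\[
w_{ij}(x):=\max\Bigl\{0,\ \tu_i(x_j)-\max_{l\in[k]}\tu_i(x_l)+\varepsilon\Bigr\},
\qquad
\pi_{ij}(x):=\frac{w_{ij}(x)}{\sum_{l}w_{il}(x)}.
\]
The denominator is at least $\varepsilon$. The \emph{excess demand} $f:\Omega_m\to W$, given by $f_j(x)=\sum_i\pi_{ij}(x)-n/k$, is therefore continuous, and it is equivariant.

\begin{lemma}
\label{lem:assign}
If $f(x)=0$, then there is a balanced partition of the agents such that $\tu_i(x_j)>\tu_i(x_l)-\varepsilon$ for all $j,l\in[k]$ and every agent $i$ in group $j$.
\end{lemma}

\begin{proof}
The matrix $(\pi_{ij}(x))$ has row sums $1$ and column sums $n/k$. By the integrality of network flows, there is a $0/1$ matrix that vanishes wherever $\pi_{ij}(x)=0$, has row sums $1$, and has column sums between $\lfloor n/k\rfloor$ and $\lceil n/k\rceil$. It defines the required partition.
\end{proof}

\begin{proposition}
\label{prop:reduce}
If $\omega$ survives on $X_m$, then every instance with $k$ groups, monotonic valuations, and $m$ or $m+1$ goods has a doubly balanced EF1 outcome.
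\end{proposition}

\begin{proof}
Define $f$ using the first $m$ goods. By (T3), it has a zero $x\in X_m$. Take the allocation from Lemma~\ref{lem:round} and the partition from Lemma~\ref{lem:assign}. For an agent $i$ in group $j$ and any $l$,
\[
u_i(B_j)\geq\tu_i(x_j)>\tu_i(x_l)-\varepsilon\geq u_i^-(B_l)-\varepsilon.
\]
Both $u_i(B_j)$ and $u_i^-(B_l)$ are values of $u_i$, so the choice of $\varepsilon$ gives $u_i(B_j)\geq u_i^-(B_l)$.
\end{proof}

\section{A Prime Number of Groups}
\label{sec:prime}

We show by induction on $m$ that $\omega$ survives on $X_m$. Here is an outline. Each new good lowers the permitted number of short positions by one, so we would like to give it to a short position. There is no symmetric way to choose one, but on the level of chains we can take the average of all choices. When the recipient ceases to be short, one of its fractional goods has entered its core. This frees a place for the new good to become fractional and leave again, so the limit of two fractional goods is respected.

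The average makes sense modulo $p$ as long as the number of choices is not divisible by $p$. For prime $k$, this fails only once every $k$ goods, when $q$ increases and all $k$ positions may become short together. We deal with that step by a local connectivity argument.

We begin with the averaging step.

\begin{lemma}
\label{lem:average}
Let $m=kq+s$ with $0\leq s\leq k-2$, and suppose that $\ell:=k-s-1$ is not divisible by $p$. If $\omega$ survives on $X_m$, then it survives on $X_{m+1}$.
\end{lemma}

\begin{proof}
Write the cells of $\Omega_{m+1}$ as $o\otimes c$, $v_j\otimes c$, and $e_j\otimes c$, where $c$ is a cell of $\Omega_m$ and the first factor records the state of $g_{m+1}$. For a cell $c$ of $X_m$, let $S(c)$ be its set of short positions. Define linear maps $h,\Psi:\Ch(X_m)\to\Ch(\Omega_{m+1})$ by
\[
h(c):=\sum_{j\in S(c)}e_j\otimes c,
\qquad
\Psi(c):=o\otimes c+\frac1\ell\bigl(\partial h(c)+h(\partial c)\bigr).
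\]
Both are equivariant. By its form, $\Psi$ is a chain map that is chain homotopic to the inclusion $c\mapsto o\otimes c$, and hence it preserves the augmentation. By (T1), it suffices to check that $\Psi$ takes values in $\Ch(X_{m+1})$.

Write $\partial c=\sum_{c'}[c:c']\,c'$, where $c'$ ranges over the facets of $c$. We have $S(c')\subseteq S(c)$ and $\partial(e_j\otimes c)=(v_j-o)\otimes c-e_j\otimes\partial c$. Therefore
\begin{equation}
\label{eq:psi}
\Psi(c)=\Bigl(1-\frac{|S(c)|}{\ell}\Bigr)\,o\otimes c
+\frac1\ell\sum_{j\in S(c)}v_j\otimes c
-\frac1\ell\sum_{c'}\ \sum_{j\in S(c)\setminus S(c')}[c:c']\,e_j\otimes c'.
\end{equation}
The parameter $q$ is the same for $m$ and $m+1$. The cell $c$ has at most $s$ long and at most $\ell$ short positions. We must show that each cell with a nonzero coefficient in \eqref{eq:psi} satisfies (X1) and has at most $s+1$ long and at most $\ell-1$ short positions.
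\begin{itemize}
\item The coefficient of $o\otimes c$ is zero if $|S(c)|=\ell$. Otherwise $|S(c)|\leq\ell-1$, and the cell is as required.
\item In $v_j\otimes c$, the new good has joined the core of the short position $j$.
\item In $e_j\otimes c'$, position $j$ is short in $c$ but not in $c'$. Hence $c'$ arises by moving a good from $F_j$ to $C_j$, and the new good takes its place in $F_j$.
\end{itemize}
In the last two cases, only position $j$ differs from $c$. It now has a core of size $q$ and at most two fractional goods, so (X1) holds. The number of short positions has dropped by one, and the number of long positions has grown by at most one.
\end{proof}

For the other step, we need a bound on the homology of multiple chessboard complexes. Let $R$ be a finite set and let $\mathbf{b}=(b_1,\dots,b_k)$ be a vector of non-negative integers. Denote by $M(R;\mathbf{b})$ the chain complex whose basis consists of the tuples $(F_1,\dots,F_k)$ of pairwise disjoint subsets of $R$ with $|F_j|\leq b_j$ for all $j$. A tuple has degree $\sum_j|F_j|$, and its boundary is the alternating sum of the tuples obtained by discarding one element.

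\begin{lemma}
\label{lem:chess}
If $\sum_jb_j\geq 2|R|-1$, then $H_i(M(R;\mathbf{b}))=0$ for all $i<|R|$.
\end{lemma}

\begin{proof}
We use induction on $r=|R|$, the case $r=0$ being vacuous. For $r\geq 1$, choose $g\in R$ and an index $j$ with $b_j\geq 1$. Let $M=M(R;\mathbf{b})$. Let $M'\subseteq M$ be spanned by the tuples with $|F_j\setminus\{g\}|\leq b_j-1$, and let $M''\subseteq M'$ be spanned by those in which, moreover, $g\notin F_l$ for all $l\neq j$. Both are subcomplexes.
\begin{itemize}
\item The complex $M''$ is a cone: adding $g$ to $F_j$ defines a contracting homotopy. It has no homology.
\item The quotient $M'/M''$ has one direct summand for each $l\neq j$ with $b_l\geq 1$, spanned by the tuples with $g\in F_l$. Up to a degree shift of $1$, this summand is $M(R\setminus\{g\};\mathbf{b}')$, where $\mathbf{b}'$ is obtained by lowering $b_j$ and $b_l$ by one. The entries of $\mathbf{b}'$ sum to at least $2(r-1)-1$.
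\item The quotient $M/M'$ has one direct summand for each choice of $F_j\subseteq R\setminus\{g\}$ with $|F_j|=b_j$. Up to a degree shift of $b_j$, this summand is $M(R\setminus F_j;\mathbf{b}')$, where $\mathbf{b}'$ is obtained by setting $b_j$ to zero. The entries of $\mathbf{b}'$ sum to at least $2r-1-b_j\geq 2(r-b_j)-1$.
\end{itemize}
By induction, neither quotient has homology in degrees below $r$. The long exact sequences give the same conclusion for $M$.
\end{proof}

For $q\geq 1$, let $Z_{kq}$ be the subcomplex of $\Omega_{kq}$ formed by the cells with $|C_j|\geq q-1$ and $|C_j\cup F_j|\leq q+1$ for all $j$. By Definition~\ref{def:X} with $s=0$, the complex $X_{kq}$ is obtained from $Z_{kq}$ by omitting the cells in which all $k$ positions are short.

\begin{lemma}
\label{lem:push}
If $\omega$ survives on $Z_{kq}$, then it survives on $X_{kq}$.
\end{lemma}

\begin{proof}
The relative chain complex of $(Z_{kq},X_{kq})$ is spanned by the cells whose cores all have size $q-1$. A facet that enlarges a core lies in $X_{kq}$, so the relative boundary map does not change the cores. The relative complex is thus a direct sum over the choices of $(C_1,\dots,C_k)$. Each summand is isomorphic to $M(R;(2,\dots,2))$, where $R$ consists of the $k$ goods outside the cores. By Lemma~\ref{lem:chess}, $H_i(Z_{kq},X_{kq})=0$ for $i\leq k-1$. Since $\omega$ has degree $k-1$, (T2) applies.
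\end{proof}

Combining the two steps gives our main result.

\begin{theorem}
\label{thm:prime}
Let $k$ be prime. For any number of agents with arbitrary monotonic valuations and any number of goods, there exists a doubly balanced EF1 outcome with $k$ groups.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduce}, it is enough to show that $\omega$ survives on $X_m$ for every $m$. This holds for $X_0$, which is a point. Suppose that it holds for $m=kq+s$.

If $s\leq k-2$, then $1\leq k-s-1\leq k-1$. This number is not divisible by the prime $k$, so Lemma~\ref{lem:average} applies.

If $s=k-1$, then no cell of $X_m$ has a short position. Every cell therefore satisfies $|C_j|\geq q$ and $|C_j\cup F_j|\leq q+2$ for all $j$. Leaving $g_{m+1}$ unassigned embeds $X_m$ equivariantly in $Z_{k(q+1)}$. By (T1) and Lemma~\ref{lem:push}, $\omega$ survives on $X_{k(q+1)}=X_{m+1}$.
\end{proof}

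Monotonicity is used only in Lemma~\ref{lem:round}, and the theorem has a version without it. For an arbitrary set function $u$, let $I(B)$ be the smallest interval containing $u(B)$ and all values $u(B\setminus\{g\})$. For any $L$, the intervals $I(L)$ and $I(L\setminus\{g\})$, $g\in L$, intersect pairwise, so they have a common point. Take this point as $\widehat{u}(L)$ when $|L|\geq q+1$. The three cases in Lemma~\ref{lem:round} then give $\tu(x_j)\in I(B_j)$. We obtain a doubly balanced outcome in which any envy disappears after removing at most one item from each of the two bundles concerned. For chores, this is EF1.

The fairness guarantee in Theorem~\ref{thm:prime} cannot be raised to envy-freeness up to any good, already for $k=2$ \citep[Propositions~5.4 and~5.5]{KSV}. One might still hope to prescribe the group sizes arbitrarily, as is possible when the bundle sizes are unconstrained \citep{GIMS}. The next result rules this out.

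\begin{proposition}
\label{prop:sizes}
For every $k\geq 2$ and $\delta>0$, there is an instance with binary valuations in which every EF1 outcome with a balanced allocation has at least $(1-\delta)n/k$ agents in each group.
\end{proposition}

\begin{proof}
Take $m=kq$ goods. For each subset of the goods, create one agent who values exactly the goods in that subset. Fix a balanced allocation. The values of a uniformly random agent for the $k$ bundles are independent binomial variables with parameters $q$ and $1/2$. With $\beta=2^{-q}\binom{q}{\lfloor q/2\rfloor}$, these values pairwise differ by at least two with probability at least $1-3\binom k2\beta$. This exceeds $1-\delta$ for large $q$. EF1 forces any such agent into the group that holds her favorite bundle. By symmetry, each bundle is the favorite of a $1/k$ fraction of these agents.
\end{proof}

\section{A Composite Number of Groups}
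\label{sec:composite}

\subsection{Prime Powers}
\label{sec:powers}

If $k=p^a$ with $a\geq 2$, then Lemma~\ref{lem:average} does not cover every step of the induction. We start instead from a larger complex, with no limit on the number of fractional goods, and then exclude the bundles that are too large. Versions of the following lemma appear in \citet{AFL} and \citet{CRDS}; we include a proof for our cubical model.

\begin{lemma}
\label{lem:large}
Let $d\geq 0$ and $0\leq t\leq k$ be integers with $kd+t\leq m$. Let $P\subseteq\Omega_m$ consist of the cells in which every core has size at least $d$ and at least $t$ cores have size at least $d+1$. Every nonzero class in $H^*(\Gamma)$ of degree at most $m-kd-t$ survives on $P$.
\end{lemma}

\begin{proof}
For $\mathbf{d}\in\mathbb{Z}_{\geq0}^k$, $J\subseteq[k]$, and $0\leq t\leq|J|$, let $P_m(\mathbf{d},J,t)$ consist of the cells with $|C_j|\geq d_j$ for all $j$ and $|C_j|>d_j$ for at least $t$ indices $j\in J$. Put $\rho=\sum_jd_j+t$. We claim that if $\rho\leq m$, then this complex is nonempty and its reduced homology vanishes in degrees below $m-\rho$.

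We use induction on $m$. The claim is clear if $\rho=0$ or $\rho=m$, so let $0<\rho<m$. Let $A=P_{m-1}(\mathbf{d},J,t)$. Let $A_j\supseteq A$ consist of the cells of $\Omega_{m-1}$ that meet the requirements once $g_m$ is added to the $j$th core. Then $P_m(\mathbf{d},J,t)$ is the union of the mapping cylinders of the $k$ inclusions $A\subseteq A_j$, glued along $A$. There are three possibilities for $A_j$.
\begin{itemize}
\item If $d_j\geq 1$, then $A_j$ is defined like $A$, with $d_j$ lowered by one.
\item If $d_j=0$, $j\in J$, and $t\geq 1$, then $A_j=P_{m-1}(\mathbf{d},J\setminus\{j\},t-1)$.
\item Otherwise $A_j=A$, and the cylinder can be collapsed onto $A$.
\end{itemize}
Since $\rho>0$, at least one cylinder is of the first two kinds. By induction, these cylinders have no reduced homology below degree $m-\rho$, while $A$ is nonempty and has none below degree $m-\rho-1$. Gluing them one at a time and applying the Mayer--Vietoris sequence proves the claim.

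As $\Omega_m$ is contractible, it follows that $H_i(\Omega_m,P)=0$ for $i\leq m-kd-t$. Every nonzero class survives on $\Omega_m$, which has a fixed point. The lemma now follows from (T2).
\end{proof}

With four groups, at most one bundle at a time can be too large, and this allows us to recover EF1.

\begin{theorem}
\label{thm:four}
For any number of agents with arbitrary monotonic valuations and any number of goods, there exists a doubly balanced EF1 outcome with four groups.
\end{theorem}

\begin{proof}
With fewer than four goods, every doubly balanced outcome is EF1. Let $q\geq 1$. We first show that $\omega$ survives on $Z_{4q}$.

The ring $H^*(\Gamma)$ is a polynomial ring over $\F_2$ in two generators of degree one. If $\alpha$ is one of them, then $\alpha\omega$ is a nonzero class of degree four. By Lemma~\ref{lem:large}, it survives on the complex $P\subseteq\Omega_{4q}$ given by $d=q-1$ and $t=0$.

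Let $U_j$ be the open set of points $x\in P$ at which the support of $x_j$ has at least $q+2$ goods, and let $U=\bigcup_jU_j=P\setminus Z_{4q}$. The sets $U_j$ are pairwise disjoint, since $2(q+2)+2(q-1)>4q$. Hence $U$ maps equivariantly to the discrete space $\Gamma$, and the image of $\alpha$ in $H^*_\Gamma(U)$ is zero. Suppose that $\omega$ does not survive on $Z_{4q}$. Then its image is also zero on an invariant open neighborhood $V\subseteq P$ that retracts equivariantly onto $Z_{4q}$. The product of a class vanishing on $U$ and a class vanishing on $V$ vanishes on $U\cup V=P$. This contradicts the survival of $\alpha\omega$.

By Lemma~\ref{lem:push}, $\omega$ survives on $X_{4q}$. By Lemma~\ref{lem:average} with $\ell=3$, it also survives on $X_{4q+1}$. Proposition~\ref{prop:reduce} now covers $4q$, $4q+1$, and $4q+2$ goods. Given $4q+3$ goods, add a good that never affects any agent's value, solve the instance with $4(q+1)$ goods, and delete the added good. The outcome remains doubly balanced and EF1.
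\end{proof}

For the remaining prime powers, we have to allow the removal of a second good.

\begin{theorem}
\label{thm:EF2}
Let $k$ be a prime power. For any number of agents with arbitrary monotonic valuations and any number of goods, there exists a doubly balanced EF2 outcome with $k$ groups.
\end{theorem}

\begin{proof}
Let $m=kq+s$ with $0\leq s\leq k-1$. If $q\leq 1$, every doubly balanced outcome is EF2. Otherwise, take the complex $P$ of Lemma~\ref{lem:large} with $d=q-2$ and $t=s$. The class $\omega^2$ has degree $2k-2$, so it survives on $P$.

Let $z_j(x)$ be the $(q+1)$st largest coordinate of $x_j$. Apply (T3) to the map $P\to W^2$ formed by $f$ and the orthogonal projection of $(z_1,\dots,z_k)$ to $W$. This gives a point $x\in P$ with $f(x)=0$ and $z_1(x)=\dots=z_k(x)$. The common value is zero, since the supports are disjoint and $k(q+1)>m$. Thus every $x_j$ has at most $q$ goods in its support.

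Choose $s$ positions at which $x_j$ has at least $q-1$ coordinates equal to $1$. Extend the supports to an allocation with $q+1$ goods at these positions and $q$ goods at the others. Every level set of $x_j$ has size at most $q$ and is obtained from $B_j$ by removing at most two goods. Hence, for every agent $i$,
\[
\min_{R\subseteq B_j,\ |R|\leq 2}u_i(B_j\setminus R)\leq\tu_i(x_j)\leq u_i(B_j).
\]
As in the proof of Proposition~\ref{prop:reduce}, the partition from Lemma~\ref{lem:assign} makes the outcome EF2.
\end{proof}

\subsection{Any Number of Groups}

Unlike envy-freeness, proportionality is preserved when groups are subdivided. Theorem~\ref{thm:prime} therefore has a consequence for every $k$. Let $u_{i,\max}$ denote the largest value that agent $i$ has for a single good.

\begin{corollary}
\label{cor:prop}
For every $k\geq 2$ and any number of agents with additive valuations, there exists a doubly balanced outcome with $k$ groups in which each agent $i$ has value at least $\frac1k\,u_i(G)-\frac{k-1}{k}\,u_{i,\max}$ for her group's bundle.
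\end{corollary}

\begin{proof}
Write $k=p_1\cdots p_r$ as a product of primes. Use Theorem~\ref{thm:prime} to form $p_1$ groups. Use it again to divide each group and its bundle into $p_2$ parts, and continue in this way. The final outcome is doubly balanced, because $\lfloor\lfloor N/a\rfloor/b\rfloor=\lfloor N/(ab)\rfloor$ for positive integers $a,b$, and likewise for ceilings.

Suppose that a step with $p$ parts replaces agent $i$'s bundle $B$ by $B'$. By EF1, each of the other $p-1$ parts is worth at most $u_i(B')+u_{i,\max}$ to her. Summing over the parts gives
\[
u_i(B')+u_{i,\max}\geq\frac1p\bigl(u_i(B)+u_{i,\max}\bigr).
\]
Combining these inequalities over the $r$ steps yields the bound.
\end{proof}

This is the guarantee that \citet[Theorem~5.6]{KSV} obtained for arbitrary group sizes without balancing the goods. As they note, the coefficient $\frac{k-1}{k}$ is optimal even for singleton groups.

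\section{Conclusion and Future Work}

We have shown that EF1 is compatible with balancing both the agents and the goods whenever the number of groups is prime or equal to four. The proof combines a rounding that serves all agents simultaneously with a Borsuk--Ulam theorem that is established one good at a time.

The main remaining question is whether a doubly balanced EF1 outcome exists for every $k$. For prime powers, it would suffice to show that $\omega$ survives on $X_m$; the first cases that we leave open are $k=8$ and $k=9$. Other values of $k$ appear to need a different method, since the related continuous envy-free division theorem fails when $k$ is not a prime power \citep{AK}. Finally, our proof does not give an efficient algorithm, and it would be interesting to find one even for three groups with additive valuations.

\end{document}
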